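# Equivalence of Weighted Data Automata is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data automata underlie the decision procedures for two-variable logic and for temporal logics that navigate along data values. Their emptiness problem is as hard as reachability in Petri nets, and their universality problem is undecidable. We prove that equivalence of data automata with rational weights is decidable over finite data words. It follows that inclusion of an arbitrary data automaton in an unambiguous, or finitely ambiguous, one is decidable. The results extend to multi-attributed data words with one class state per data value, and they fail for nested data automata. The proof develops a linear counterpart of the Mayr–Kosaraju–Lambert decomposition in which runs may cancel each other.

## 1 Introduction

A data word records the behaviour of unboundedly many objects or processes: each position carries an action and the identifier of the object performing it. *Data automata* (DA) [3] read such words with one global automaton and one further automaton per identifier. They subsume register automata [2], and they are the target of the decision procedures for two-variable logic [3], the temporal logic BD-LTL [12] and fixpoint logics [6]. Decker, Habermehl, Leucker and Thoma [10] restricted and nested them to handle ordered attributes.

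These procedures all test emptiness. Comparing a system with a specification requires inclusion or equivalence, and both are undecidable already for nondeterministic register automata [22]. For finite automata, one can avoid complementation by counting runs: equivalence of weighted automata is decidable [25], and this settles inclusion for automata of bounded ambiguity [27]. We show that the same is true of data automata.

**Contributions.** Our main result is that equivalence of data automata with rational weights is decidable (Theorem 2). Hence one can decide whether a DA is $k$-ambiguous, and whether an arbitrary DA is included in a finitely ambiguous one (Corollary 1). To our knowledge, even universality of unambiguous DA was not known to be decidable. Equivalence and inclusion are Ackermann-hard. We obtain no complexity upper bound, and we consider finite words only.

We view a data word as an acyclic circuit and an automaton as an assignment of linear maps to its gates. The question is then whether all circuits evaluate to zero. For nonnegative weights this is Petri net unreachability. The classical algorithm [20,14,15] splits the runs into perfect components, and any one component witnesses reachability.

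With signed weights, the decomposition must work with subspaces instead of counters, and perfect components may cancel. We let determinants play the role of large counter values and closed orbits that of unbounded solutions of the characteristic system. A new elimination step then shows that any cancellation can be used to simplify the decomposition.

**Related Work.** Inclusion for unambiguous register automata was proved decidable by Mottet and Quaas [21]. Bojańczyk, Fijalkow, Klin and Moerman [4] decide equivalence of weighted register automata, which is the result closest to ours. Theorem 2 includes its decidability statement for equality data without guessing. Inclusion is also decidable for data walking automata [19] and for deterministic weak nested class memory automata [7].

For counter systems, Czerwiński and Hofman [8] decide inclusion of boundedly ambiguous coverability languages. Clemente [5] decides equivalence of weighted basic parallel processes, which have no shared control. Ait El Manssour et al. [1] compute the Zariski closure of matrix products along a one-counter language. Equivalence of weighted Petri nets over ordinary words is undecidable (see [5]). This does not conflict with our result, because a data word specifies which token each step consumes.

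As in Leroux's approach to reachability [17], we search in parallel for a witness and for a certificate that none exists. The algebraic tools are classical and are listed in Section 2.

**Example.** One automaton counts the objects in a trace by guessing the first occurrence of an identifier. Another guesses a last occurrence. They have equally many accepting runs on every data word. On a prefix, however, the numbers of first and last occurrences differ by the number of objects still alive. The equivalence thus depends on an unbounded counter returning to zero. In general, $N$ live objects give a space of weighted configurations whose dimension is exponential in $N$.

## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$. Vector spaces are over the computable field $\mathbb K$ of algebraic numbers. We write $\det W$ for the top exterior power of $W$.

**Data Words and Weighted Data Automata.** A *data word* is a finite word over $\Sigma\times\Delta$, where $\Sigma$ is finite and $\Delta$ is infinite. A *class* is a maximal set of positions with the same data value.

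A *weighted data automaton* $\mathcal D=(\mathcal A,\mathcal B)$ consists of a letter-to-letter transducer $\mathcal A$ and a finite automaton $\mathcal B$ over its output alphabet. Both have rational initial, transition and final weights. A run on $w$ consists of a run of $\mathcal A$ on the labels of $w$ and, for each class, a run of $\mathcal B$ on the outputs in that class. Its weight is the product of all weights used, and $\mathcal D(w)$ is the sum over all runs.

An ordinary DA has weights 0 and 1, so $\mathcal D(w)$ counts accepting runs. It is *$k$-ambiguous* if $\mathcal D(w)\le k$ for all $w$, *unambiguous* if this holds for $k=1$, and *finitely ambiguous* if it holds for some $k$.

**Circuits and Modules.** A *signature* is a finite set of letters, each with some number $p$ of input ports and $q$ of output ports. Let $X,X'$ be finite sets. A *circuit* from $X$ to $X'$ is a sequence of letters with a bijection from $X$ and the output ports to $X'$ and the input ports. The matched pairs are its *wires*, and a wire between two letters must lead to a strictly later letter. The circuit is *closed* if $X=X'=\emptyset$. A *combination* is a formal linear combination of circuits from $X$ to $X'$. We compose from right to left, and wires that are not mentioned stay idle.

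A *species* $M$ assigns a finite-dimensional space $M[X]$ to each finite set, functorially in bijections. We write $M[j]$ for $M[[j]]$. It is *finite* if $M[j]=0$ for large $j$. An *operator* is a natural family of linear maps between species. By Maschke's theorem, subspecies have complements. Put
$$M^{(p)}[X]=M[X\sqcup[p]],\qquad (M\cdot M')[X]=\bigoplus_{S\subseteq X}M[S]\otimes M'[X\setminus S],\qquad \mathsf T(W)[X]=W^{\otimes X}.$$
A *module* is a species $M$ with an operator $M^{(p)}\to M^{(q)}$ for each letter. Every combination $u$ then acts by a linear map $u^M$. The dual species is a module for the reversed signature, and "dually" refers to this symmetry.

**Algebraic Tools.** We use the Artin–Rees lemma, Krull's intersection theorem and the following facts. Here $H$ is a product of general linear groups, and a *covariant* is an $H$-equivariant polynomial map.

- **(I1)** Taking invariants of rational $H$-modules is exact. The invariants of a finitely generated equivariant module over a coordinate ring are finitely generated over the finitely generated ring of invariants. For covariants between finite-dimensional representations, generators are computable. Invariants separate disjoint closed $H$-stable sets. Orbit maps are smooth, and an orbit is open in its closure, whose other orbits have smaller dimension. See [11].
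- **(I2)** If the orbit of $x$ is not closed, there is a one-parameter subgroup $g(z)$ such that $\lim_{z\to0}g(z)x$ exists and lies outside the orbit [13].
- **(I3)** The $\mathrm{GL}(W)$-invariant tensors are spanned by complete contractions. Invariants of tuples of matrices, or of quiver representations, are generated by traces of cycles. Matrix-valued covariants are generated over them by paths. Irreducible representations have closed orbits [23,16].
- **(I4)** For each $v$ there is a multilinear noncommutative polynomial, alternating in $v^2$ of its variables, whose values on $v\times v$ matrices are scalar and not all zero (Razmyslov, see [24, §1.4]).
- **(I5)** Finitely generated modules over the species algebra $\mathsf T(W)$ are Noetherian [26].

## 3 Phases, Paths and Presentations

The classical decomposition moves bounded counters into the finite control. Our tokens sit on particular wires, so the control must be able to remember boundedly many wires.

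A species is *free* if it has the form $F=V\cdot\mathsf T(W)$, with $V$ finite and a finite-dimensional *token space* $W$. In the summand $V[S]\otimes W^{\otimes(X\setminus S)}$, the wires in $S$ are *special* and the others are *pure*. One can add a pure wire, $y\mapsto y\otimes w$. One can also *contract* a wire with $\xi\in W^*$, which gives zero if the wire is special. Shifts are again free:
$$F^{(p)}=V^{\langle p\rangle}\cdot\mathsf T(W),\qquad V^{\langle p\rangle}[S]=\bigoplus_{J\subseteq[p]}V[S\sqcup J]\otimes W^{\otimes([p]\setminus J)}.$$

**Definition 1 (Phase).** A *phase* is a module $Q=V\cdot\mathsf T(W)$ with $V\ne0$ in which each letter acts as the product of an operator $V^{\langle p\rangle}\to V^{\langle q\rangle}$ with the identity of $\mathsf T(W)$. Its *type* is $(r,K)$, where $r=\dim W$ and $K$ is maximal with $V[K]\neq0$. It is *plain* if $K=0$. It is *simple* if $V'\cdot\mathsf T(W)$ is a submodule only for the subspecies $V'=0$ and $V'=V$.

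The phases on $(V,W)$ form a finite-dimensional space $\mathcal X$. The group $H=\mathrm{Aut}(V)\times\mathrm{GL}(W)$ acts on it, and we call phases *isomorphic* if they differ by such changes of basis. Let $\bar V=\bigoplus_{j\le K}V[j]$ and $v=\dim\bar V$. The *rank* of $Q$ is
$$(r,\ K,\ v,\ v^2+r^2-\dim\mathrm{Stab}_H(Q))\in\mathbb N^4.$$
Types and ranks are ordered lexicographically.

A change of phase may act on all wires at once. Let $F,F'$ be free with token spaces $W,W'$, and let $G\colon W\to W'$ be linear. For an operator $e\colon F\to F'$, define
$$(e*G)_X=\sum_{S\subseteq X}e_S\otimes G^{\otimes(X\setminus S)},$$
where a term is zero unless the wires outside $S$ are pure. By induction on $|X|$, every operator equals $e*G$ for exactly one $e$. It is *tame* with *token map* $G$ if $e_S=0$ for all large $S$.

The operators $F\to F'$ are the linear functionals on the space of coinvariants
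$$\mathfrak M(F,F')=\bigoplus_N\big(F[N]\otimes F'[N]^*\big)_{S_N}.$$
The ring $\mathcal O=\mathrm{Sym}(W\otimes W'^*)$ of polynomials on $\mathrm{Hom}(W,W')$ acts on this space by adding a wire that is pure on both sides. As an $\mathcal O$-module it is free of finite rank, generated by the tensors without such a wire. Let $\mathfrak m_G\subseteq\mathcal O$ be the ideal of the point $G$.

**Lemma 1.** An operator is tame with token map $G$ iff it vanishes on $\mathfrak m_G^\ell\,\mathfrak M(F,F')$ for some $\ell$. Tame operators are effectively closed under composition, shift and transposition. Equality of finite sums of tame operators is decidable.

*Proof.* The generator $w\otimes\xi-\xi(Gw)$ of $\mathfrak m_G$ sends $e*G$ to $((w\otimes\xi)e)*G$. Hence $\mathfrak m_G^\ell$ kills $e*G$ iff $e$ has no component with $\ell$ wires that are pure on both sides. Since the number of special wires is bounded, the first claim follows.

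The closure properties follow by expanding the definition, with token maps composing. Distinct maximal ideals are comaximal, so a sum is zero iff the part belonging to each token map is zero. This can be read off from $e$. ∎

A *defect* $d$ from a phase $C$ to a phase $B$ gives an operator $d(a)\colon C^{(p)}\to B^{(q)}$ for every letter $a$. It makes $C\oplus B$ a module with block triangular action. We write $d(u)$ for the off-diagonal block of a combination $u$. The defect is *tame* if all $d(a)$ are tame with one token map.

**Definition 2 (Presentation).** A *path* $(\psi,Q_1,d_1,\dots,d_{k-1},Q_k,\varphi)$ consists of phases $Q_i=V_i\cdot\mathsf T(W_i)$, tame defects $d_i$ from $Q_i$ to $Q_{i+1}$, and vectors $\psi\in Q_1[\emptyset]$, $\varphi\in Q_k[\emptyset]^*$. Its value on a closed circuit $u$ is
$$\sum_{u=u_ka_{k-1}\cdots a_1u_1}\varphi\,u_k^{Q_k}\,d_{k-1}(a_{k-1})\cdots d_1(a_1)\,u_1^{Q_1}\,\psi,$$
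where the sum is over the positions of the letters $a_i$. A *presentation* is a finite sum of paths.

Let $G_i$ be the token map of $d_i$. We treat $\psi$ and $\varphi$ as defects $d_0,d_k$ with token maps $G_0\colon0\to W_1$ and $G_k\colon W_k\to0$. The *point* of the path is
$$x=(\mathbf Q,\mathbf G)\in\boldsymbol{\mathcal X}\times Y,\qquad \boldsymbol{\mathcal X}=\prod_i\mathcal X_i,\quad Y=\prod_{1\le i<k}\mathrm{Hom}(W_i,W_{i+1}),$$
and $\mathbf H=\prod_iH_i$ acts on these points. Put
$$\mathfrak M_0=Q_1[\emptyset]^*,\quad \mathfrak M_i=\bigoplus_a\mathfrak M(Q_i^{(p)},Q_{i+1}^{(q)}),\quad \mathfrak M_k=Q_k[\emptyset],\quad \mathfrak M=\bigotimes_{i=0}^k\mathfrak M_i.$$
By Lemma 1, sums of paths with point $x$ define exactly the functionals on the $\mathbb K[Y]$-module $\mathfrak M$ that vanish on some $\mathfrak m_{\mathbf G}^\ell\mathfrak M$. We call these functionals tame as well.

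**Theorem 1.** It is decidable whether a presentation has value zero on all closed circuits.

Sections 4 and 5 prove this theorem.

## 4 Rewriting Presentations

A *triangular module* is a finite direct sum of free species with block triangular action, whose diagonal blocks are phases and whose other blocks are finite sums of tame operators. Substituting one for a phase of a path and expanding gives a presentation. We use four rules.

**(R1) Exchange.** Replace a sum $\Lambda$ of paths with point $x$ by another such sum $\Lambda'$, provided that $\Lambda(s(\mathbf Q))=\Lambda'(s(\mathbf Q))$ for every covariant $s\colon\boldsymbol{\mathcal X}\to\mathfrak M$.

**(R2) Simulation.** Let $h\colon M\to Q_i$ be a module map from a triangular module, and let $d_{i-1}=hd'$. Suppose the blocks of $h$ and $d'$ are finite sums of tame operators. Replace $d_{i-1},Q_i,d_i$ by $d',M,d_ih$. The dual replacement is also allowed.

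**(R3) Telescoping.** Suppose $d_i(a)=\sigma a-a\sigma$ for all letters $a$, where $\sigma\colon Q_i\to Q_{i+1}$ is tame. Replace the path by the difference of two paths. The first omits $Q_{i+1}$ and uses $d_{i+1}\sigma$. The second omits $Q_i$ and uses $\sigma d_{i-1}$.

**(R4) Rescaling.** Let $g\in\mathbf H(\mathbb K(z))$ be such that $gx$ is regular at $z=0$, and change bases by $g$. Multiply the defects, including $\psi$ and $\varphi$, by powers of $z$ of total exponent $m$ that clear the poles of their finite parts $e$. Replace the path by the coefficient of $z^m$ in the result.

The coefficient in (R4) is a presentation. If a letter now acts in phase $i$ as $a_0+za_1+\cdots$, then the $a_0$ form the *limit phase*, and each $a_j$ with $j\geq 1$ gives a defect between two copies of it. The coefficients of $e(z)*G(z)$ are tame with token map $G(0)$. So each $Q_i$ is replaced by chains of copies of its limit, and by a single copy if $g_iQ_i$ is constant modulo $z^{m+1}$.

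**Lemma 2.** The rules preserve all values, and it is decidable whether a proposed application of a rule is valid.

*Proof.* A closed circuit with marked letters $a_1,\dots,a_{k-1}$ defines the covariant $s=\bigotimes_iu_i^{Q_i}$, and its contribution is $\Lambda(s(\mathbf Q))$. So (R1) is sound. For (R2) we use $u^{Q_i}h=hu^M$, and for (R3) we use $d_i(u)=\sigma u-u\sigma$. Changes of basis preserve values, which gives (R4).

To check (R1), compute generators of $\mathbb K[\boldsymbol{\mathcal X}\times Y]^{\mathbf H}$ and of the covariants over this ring, by (I1). Subtract constants so that the ring generators vanish at $x$. Both functionals vanish on multiples of long products of these generators, so finitely many equations remain. The other rules are checked by Lemma 1. ∎

We next define the analogue of large counter values. For a type $(r,K)$, let $\Gamma_n$ be a set of wires divided into $n$ *small blocks* of size $r$ and $K$ *large blocks* of size $r+1$. The *checkpoint* $E_n$ is the product of the normalized antisymmetrizers of all blocks. It is an idempotent combination of permutations. An antisymmetrizer vanishes on more than $\dim W$ pure wires, which gives two facts.

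- **(E1)** In a phase of smaller type $(r',K')$ with $K'<n$, the checkpoint acts as zero.
- **(E2)** In a phase $Q$ of type $(r,K)$, each large block must contain exactly one special wire. Thus $E_n$ kills every state with a special wire elsewhere, and
$$E_nQ[\Gamma_n\sqcup X]\;\cong\;V[K]\otimes(\det W)^{\otimes(n+K)}\otimes W^{\otimes X}.$$
From right to left, this isomorphism makes the first wires of the large blocks special and applies $E_n$.

A module *attains* a type if $E_n$ acts nontrivially on it for every $n$. By (E1), a submodule of a phase attains no type larger than that of the phase.

**Definition 3 (Perfect path).** A path is *perfect* if

1. its phases are simple;
2. its point has a closed $\mathbf H$-orbit;
3. for each $i$, the image of $d_{i-1}$ generates a submodule of $Q_i$ that attains the type of $Q_i$, and dually for $d_i$.

**Lemma 3 (Covering).** Let $d$ be a tame defect into a phase $B$, and let $R$ be the submodule generated by its image. There is a factorization $d=hd'$ as in (R2) such that $R$ attains the type of every phase of $M$.

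The proof is in Appendix A.

The *profile* of a path is the multiset of the ranks of its phases. We order paths by their profiles, in the multiset order, and then by the dimensions of the orbits of their points. This order is well-founded.

**Lemma 4 (Refinement).** A path that is not perfect can be rewritten into a sum of smaller paths. If condition 3 fails, their profiles are smaller.

*Proof.* If condition 3 fails, Lemma 3 and (R2) replace a phase by phases of smaller types. A phase that is not simple is isomorphic to a triangular module with two phases of smaller rank, so (R2) applies again.

Suppose the orbit is not closed. Take $g(z)$ from (I2) and $m$ as in (R4). If the limit of $g_iQ_i$ lies outside the orbit of $Q_i$, it has a stabilizer of larger dimension and hence smaller rank. Otherwise, smoothness of the orbit map gives $h_i\in H_i(\mathbb K[[z]])$ with $h_iQ_i=g_iQ_i$. Multiply $g_i$ on the left by a polynomial truncation of $h_i^{-1}$ modulo $z^{m+1}$. This creates no poles, moves the limit point only within its orbit, and makes phase $i$ constant modulo $z^{m+1}$.

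Now apply (R4). If some phase has left its orbit, the profile decreases. If none has, the profile is unchanged and the orbit dimension of the point decreases. ∎

## 5 Zeroness of Presentations is Decidable

It remains to deal with cancellation within and between perfect paths.

**Lemma 5 (Elimination).** Let a nonempty presentation consist of perfect paths and have value zero on all closed circuits. Then a nonempty set of its paths, all of one profile, can be rewritten into paths of smaller profile.

*Proof of Theorem 1.* Enumerate closed circuits, looking for a nonzero value. In parallel, enumerate sequences of rule applications, looking for one that ends in the empty presentation. By Lemma 2, both answers are correct. If all values are zero, Lemma 4 or Lemma 5 applies as long as a path remains. Each application decreases the multiset of paths in a well-founded order, so the second search succeeds. ∎

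The rest of this section proves Lemma 5. We construct combinations whose values isolate one point of maximal profile. Their vanishing then yields the rewriting.

### 5.1 Wires That Run Backwards

A phase of type $(r,K)$ is described by finitely many *moves*. A move is an endomorphism of $\bar V$ with input and output *legs* in $W$. There are two kinds, each extended by zero to the other summands of $\bar V$:

- a permutation of $[j]$, acting on $V[j]$, for $j\le K$;
- a component $V[[j]\sqcup J]\otimes W^{\otimes([p]\setminus J)}\to V[[j]\sqcup J']\otimes W^{\otimes([q]\setminus J')}$ of a letter, where both sets of special wires have at most $K$ elements and are numbered in order.

A *diagram* from $X$ to $X'$ is a sequence of moves that begins and ends with the identity of $[K]$, with an *arbitrary* bijection from $X$ and the output legs to $X'$ and the input legs. Composing along $\bar V$ and contracting along the bijection gives its value, a map $V[K]\otimes W^{\otimes X}\to V[K]\otimes W^{\otimes X'}$.

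**Lemma 6.** For every diagram and all large $n$, there is a combination from $\Gamma_n\sqcup X$ to $\Gamma_n\sqcup X'$ that begins and ends with $E_n$ and, under (E2), acts as the diagram in every phase of type $(r,K)$.

*Proof.* Let $c_1,\dots,c_r$ be a small block in a state $\omega\in\det W$. For $f\in\mathrm{End}(W)$, let $f_j$ apply $f$ to $c_j$. Then
$$\sum_jf_j\,\omega=\mathrm{tr}(f)\,\omega .$$
Replace a backward wire as follows: feed $c_j$ into its input leg, let its output leg later take the place of $c_j$, and sum over $j$. By this identity and linearity, we obtain the required contraction and restore the block.

We must also control which wires are special. For a wire $c$ outside the block, let $\Phi=\sum_j(c\ c_j)$ be the sum of transpositions. If $c$ is pure, $\Phi$ acts as the identity, because the antisymmetrizer on $r+1$ pure wires vanishes. If $c$ is special, $\Phi$ moves a special wire into the small block. If that block is never used again, the final checkpoint kills these terms by (E2). Hence $\Phi$ and $1-\Phi$ serve as projections onto "$c$ is pure" and "$c$ is special".

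Use a new small block for each backward wire and each projection. Apply $E_n$, project the first wire of every large block to "special", and multiply by $(r+1)^K$. Execute the moves, realizing a component of a letter by the letter followed by projections of its outputs. Finally, return the special wires to the large blocks and apply $E_n$. If the summands of consecutive moves do not match, the diagram is zero and we take the zero combination. ∎

**Lemma 7.** Let $Q$ be simple. Let $\mathcal L$ be a finite set of phases of the same type, of rank at most that of $Q$, and not isomorphic to $Q$. There is an $H$-stable ideal $\mathfrak c\subseteq\mathbb K[\mathcal X]$, generated by $\mathrm{Aut}(V)$-invariants and not vanishing at $Q$, with the following property. Every covariant
$$\mathcal X\to\mathrm{Hom}\big(V[K]\otimes W^{\otimes X},\,V[K]\otimes W^{\otimes X'}\big)$$
with coordinates in $\mathfrak c$ is the value of a linear combination of diagrams that vanishes on all members of $\mathcal L$.

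The proof is in Appendix B.

### 5.2 Pumping Determinants

Fix a presentation as in Lemma 5. By (R2) we may assume that isomorphic phases are equal. Choose a path $P$ of maximal profile, with point $x=(\mathbf Q,\mathbf G)$. Again by (R2), move every path whose point is in the orbit of $x$ to the point $x$. Let $\Lambda$ be the sum of the paths with point $x$.

Let $\mathfrak c_i$ be given by Lemma 7 for $Q_i$, where $\mathcal L$ contains all eligible phases of the presentation. The next lemma supplies the small blocks that Lemma 6 needs.

**Lemma 8.** There is an $\mathbf H$-invariant polynomial $\theta$ on $\boldsymbol{\mathcal X}\times Y$ with $\theta(x)\ne0$ that vanishes at the points of all other paths with phases $\mathbf Q$. It is a finite sum of fully contracted tensor networks of the following shape.

- For each $i$ there are two covariants $L_i,D_i$ from $\mathcal X_i$ to tensors over $W_i$, with coordinates in $\mathfrak c_i$.
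- Every input of $L_i$ is an output of $L_{i-1}$ or $D_{i-1}$, passed through the token map.
- Every input of $D_i$ is an output of $L_i$. One of these connections is a factor $\det W_i$.

*Proof.* Fix $i$ and write $W=W_i$. We first find a covariant
$$U_i\colon\mathcal X_i\to\mathrm{Hom}\big(W^{\otimes A},\ \det W\otimes W^{\otimes A'}\big)\qquad\text{with } U_i(Q_i)\,G_{i-1}^{\otimes A}\ne0 .$$
If $W=0$, take $U_i=1$. Otherwise, by tameness, the image of $d_{i-1}$ lies in the span of tensors in which all but boundedly many wires carry elements of $\mathrm{im}\,G_{i-1}$. By perfectness, for every $n$ some $E_nu$ is nonzero on such a tensor.

The corresponding component of $E_nu$ is a covariant of the phase with at least $n$ outputs $\det W$. Since $Q_i$ is simple, Burnside's theorem shows that the coordinates of products of boundedly many moves span $\mathrm{End}(\bar V_i)$. Multiply by a suitable such product and take the trace over $\bar V_i$. The result is nonzero even when all but boundedly many inputs are restricted to $\mathrm{im}\,G_{i-1}$, with a bound independent of $n$. Remove each exceptional input by the embedding $W^*\otimes\det W\hookrightarrow W^{\otimes(\dim W-1)}$. For large $n$ a determinant remains, and we have $U_i$.

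Dually, there is a covariant $D_i$ with an input $\det W$ that is nonzero at $Q_i$ when $G_i$ is applied to all outputs. We may assume that its coordinates lie in $\mathfrak c_i$. Indeed, every irreducible representation of $\mathrm{GL}(W)$ embeds into some $(W^*)^{\otimes b}\otimes(\det W)^{\otimes b'}$ with $b'\ge0$. The $\mathrm{Aut}(V_i)$-invariants in $\mathfrak c_i$ therefore give a covariant into such a space that is nonzero at $Q_i$. Feed its outputs into $b'$ of the determinant inputs of $D_i^{\otimes(b'+1)}$.

Join the determinant of each $U_i$ to that of $D_i$. Attach the variable token maps to the inputs of the $U_i$ and the outputs of the $D_i$, and take the tensor product over $i$. This gives a covariant $\Theta$ with $\Theta(x)\ne0$.

Let $\mathfrak b$ be the product of all $\mathfrak c_i$ and the ideals of the closed orbits of the other points. The ideal generated by $\mathfrak b$ times the coordinates of $\Theta$ is stable and has no zero on the closed orbit of $x$. By (I1) it contains an invariant $\theta$ with $\theta(x)\ne0$. Moreover, $\theta$ is the contraction of $\Theta$ with a covariant $\Theta'$ whose coordinates lie in $\mathfrak b$.

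Expand the dependence of $\Theta'$ on $Y$ in tensor powers. Then $\Theta'$ is a sum of networks with one covariant $m_i$ of each $\mathcal X_i$, where $m_i$ has coordinates in $\mathfrak c_i$ and is connected to $m_{i+1}$ through token maps. Let $L_i$ be the contraction of $U_i$ with $m_i$. ∎

By Lemmas 6 and 7, the finitely many covariants $\mathrm{id}_{V_i[K_i]}\otimes L_i$ and $\mathrm{id}_{V_i[K_i]}\otimes D_i$ are realized by combinations $\hat L_i,\hat D_i$, which we call *pumps*. A determinant is represented by an antisymmetric block of wires.

Fix $n$ large enough for all pumps and larger than every $K$ in the presentation. From now on, $E_i$ and $\Gamma_i$ denote the checkpoint with $n$ small blocks for the type of $Q_i$ and its set of wires. Put $Q_i^\circ[X]=E_iQ_i[\Gamma_i\sqcup X]$. By (E1) and Lemma 7:

**(P)** If a pump with index $i$ acts nontrivially in a phase of the presentation, that phase equals $Q_i$ or has larger rank.

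### 5.3 Junctions

Fix $1\le i<k$ and write $C=Q_i$, $B=Q_{i+1}$. Let $C^+$ be the submodule generated by the spaces $C^\circ[X]$. Let $B^-$ be the submodule of states killed by every combination that ends with $E_{i+1}$.

A defect, not necessarily tame, is *exact* if $d(a)=\sigma a-a\sigma$ for some operator $\sigma$. It is *negligible* if it vanishes on $C^+$ or has its image in $B^-$. Let $Z_i\subseteq\mathfrak M_i$ be the common kernel of all exact and all negligible defects.

Let $\mathcal U_i(X,X')$ be the space of combinations from $\Gamma_i\sqcup X$ to $\Gamma_{i+1}\sqcup X'$ that begin with $E_i$ and end with $E_{i+1}$. With $X,X'$ ranging over the sets $[N]$, put
$$\mathfrak W_i=\bigoplus_{X,X'}B^\circ[X']^*\otimes\mathcal U_i(X,X')\otimes C^\circ[X].$$
Define $\tau_i\colon\mathfrak W_i\to\mathfrak M_i$ and two further linear maps by
$$\langle d,\tau_i(\eta\otimes u\otimes y)\rangle=\eta\,d(u)\,y,\qquad \beta_i(\eta\otimes u\otimes y)=\eta u^B\otimes y,\qquad \gamma_i(\eta\otimes u\otimes y)=\eta\otimes u^Cy .$$
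Thus $\tau_i$ records the effect of changing phase inside $u$. The maps $\beta_i$ and $\gamma_i$ record the effect of staying in $B$ or in $C$.

**Lemma 9.**

(a) $Z_i\subseteq\tau_i(\ker\beta_i\cap\ker\gamma_i)$.

(b) A tame defect that vanishes on $Z_i$ is the sum of two tame negligible defects and an exact defect with tame $\sigma$, all with the same token map.

*Proof.* (a) Let $d$ be any defect such that $d\tau_i$ vanishes on $\ker\beta_i\cap\ker\gamma_i$. It suffices to show that $d$ vanishes on $Z_i$. The functional $d\tau_i$ is a sum of one that factors through $\beta_i$ and one that factors through $\gamma_i$. So there are linear maps $\mu\colon C^\circ[X]\to B[\Gamma_i\sqcup X]$ and $\nu\colon C[\Gamma_{i+1}\sqcup X']\to B^\circ[X']$ with
$$d(u)y=u^B\mu(y)+\nu(u^Cy)\qquad(u\in\mathcal U_i(X,X'),\ y\in C^\circ[X]).$$
We may replace $\mu$ by $E_i\mu$.

In the module $C\oplus B$ defined by $d$, let $\hat C$ be generated by the vectors $(y,-\mu(y))$. Every combination ending with $E_{i+1}$ maps $\hat C$ into the graph of $\nu$. Hence $(0,y')\in\hat C$ implies $y'\in B^-$, so $\hat C$ defines an operator $C^+\to B/B^-$. Lift and extend it to an operator $\sigma\colon C\to B$.

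Since $\hat C$ is a submodule, $d(a)-(\sigma a-a\sigma)$ maps $C^+$ into $B^-$. A projection of $C$ onto $C^+$ splits this difference into two negligible defects. Thus $d$ vanishes on $Z_i$.

(b) Let $\mathfrak M'\subseteq\mathfrak M_i$ be spanned by the $y\otimes\eta$ with $y\in C^+$, and $\mathfrak M''$ by those with $\eta(B^-)=0$. Both are $\mathcal O$-submodules, since $C^+$ is closed under adding pure wires and $B^-$ under contraction. The map that sends $\sigma$ to its exact defect is the transpose of an $\mathcal O$-linear map $\mathfrak M_i\to\mathfrak M(C,B)$. We obtain an embedding of finitely generated $\mathcal O$-modules
$$\mathfrak M_i/Z_i\hookrightarrow\mathfrak M(C,B)\oplus\mathfrak M_i/\mathfrak M'\oplus\mathfrak M_i/\mathfrak M''.$$
By Artin–Rees, a functional on the left that is killed by a power of $\mathfrak m_G$ extends to such a functional on the right. Its three components give the decomposition, by Lemma 1. ∎

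At the start of the path, let $\mathfrak W_0$ be spanned by the $\eta\otimes u$, where $u$ starts from $\emptyset$ and ends with $E_1$, and $\eta\in Q_1^\circ[X']^*$. Put $\tau_0(\eta\otimes u)=\eta u$, $\beta_0=\gamma_0=0$ and $Z_0=\mathrm{im}\,\tau_0$. A vector $\psi$ that vanishes on $Z_0$ lies in $Q_1^-$, so it is negligible. The definitions for index $k$ are dual.

Put $\mathfrak W=\bigotimes_i\mathfrak W_i$, $\tau=\bigotimes_i\tau_i$ and $Z=\bigotimes_iZ_i$. The maps $\beta_i,\gamma_i$ act on the $i$-th factor of $\mathfrak W$.

### 5.4 Tests

Let $\Omega=\prod_i\overline{H_iQ_i}\subseteq\boldsymbol{\mathcal X}$. The maps $\tau,\beta_i,\gamma_i$ are defined at every point of $\Omega$ and depend on it polynomially and equivariantly. Let $\mathfrak K$ be the space of polynomial maps $\Omega\to\mathfrak W$ that have coordinates in $\mathfrak c_1\cdots\mathfrak c_k$ and are killed pointwise by all $\beta_i$ and $\gamma_i$. A *test* is a covariant in $\mathfrak K$.

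**Lemma 10.** Every test $s$ satisfies $\Lambda(\tau s(\mathbf Q))=0$.

*Proof.* *The circuits.* The group $\mathbf H$ is a product and acts trivially on combinations. So $s$ is a sum of terms
$$u_k\otimes\alpha_k\otimes\cdots\otimes u_1\otimes\alpha_1\otimes u_0,$$
where $\alpha_i$ is a covariant with values in some $\mathrm{Hom}(Q_i^\circ[X],Q_i^\circ[X'])$ and coordinates in $\mathfrak c_i$. By (I1) it extends to such a covariant on $\mathcal X_i$. The determinant factors of (E2) cancel, so Lemmas 6 and 7 realize it by a combination $\hat\alpha_i$. Choose these realizations with a common number of small blocks. By working with bases, make them depend linearly on $\alpha_i(Q_i)$.

Let $m$ be large, and choose $m$ of the networks in Lemma 8, with repetition. Form the following sequence of *pieces*, listed in temporal order:
$$u_0,\ \underbrace{\hat L_1,\dots,\hat L_1}_m,\ \hat\alpha_1,\ \underbrace{\hat D_1,\dots,\hat D_1}_m,\ u_1,\ \dots,\ \hat\alpha_k,\ \underbrace{\hat D_k,\dots,\hat D_k}_m,\ u_k .$$
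The $j$-th pumps of all groups come from the $j$-th network and are wired as in that network. Each $\hat\alpha_i$ takes the additional small blocks it needs from the $m$ determinants that pass from the $\hat L_i$ to the $\hat D_i$.

All wires run forwards. Summing over the choices of networks and the terms of $s$ therefore gives a combination of closed circuits. The presentation has value zero on it. We compute this value path by path.

*Cancellation.* Fix the networks and a path $P'$. An *itinerary* gives the index of the current phase of $P'$ at every boundary between pieces. The value of $P'$ is a sum over itineraries. For $1\le i<k$, after summing over the terms of $s$, an itinerary contributes zero in either of these cases:

1. it stays in one phase, equal to $Q_{i+1}$, from the start of $u_i$ to the end of $\hat\alpha_{i+1}$;
2. it stays in one phase, equal to $Q_i$, from the start of $\hat\alpha_i$ to the end of $u_i$.

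In case 1, the checkpoint makes all idle wires pure. The intervening pumps act as the identity on $V_{i+1}[K_{i+1}]$ and by fixed tensors on their own wires. The contribution thus depends on $u_i$ and $\alpha_{i+1}$ only through $\alpha_{i+1}u_i^{Q_{i+1}}$. It is a linear function of $\beta_is(\mathbf Q)=0$. Case 2 is the same with $\gamma_i$.

*The remaining itineraries.* Consider an itinerary with nonzero contribution. As $m$ exceeds the length of $P'$, some pump $\hat L_i$ is read within a single phase of $P'$, say the one with index $a_i$. Likewise some $\hat D_i$ is read within a phase $b_i$. Then
$$a_1\le b_1\le a_2\le\dots\le b_k.$$
By (P), phases $a_i$ and $b_i$ equal $Q_i$ or have larger rank. By cases 1 and 2, if phase $b_l$ equals $Q_l$ then $b_{l-1}<b_l$, and if phase $a_l$ equals $Q_l$ then $a_l<a_{l+1}$, whenever these indices exist.

We claim that $a_i=b_i$ and that $i\mapsto a_i$ is a rank-preserving bijection between the phases of $P$ and $P'$. Proceed downwards through the ranks that occur, and suppose the claim holds above the rank $\rho$. Let $Q_i$ have rank $\rho$.

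If phase $a_i$ or $b_i$ had larger rank, its index would be $a_l=b_l$ for some $l\ne i$, and the phase would equal $Q_l$. For $l>i$ this gives $b_{l-1}=b_l$, and for $l<i$ it gives $a_l=a_{l+1}$. Both are excluded. So phases $a_i$ and $b_i$ equal $Q_i$.

It follows that $i\mapsto a_i$ and $i\mapsto b_i$ are strictly increasing on the phases of rank $\rho$. Since the profile of $P$ is maximal, $P'$ has no more phases of rank $\rho$ than $P$. Both maps are therefore the unique increasing bijection, and the claim follows.

Thus $P'$ has the phases $\mathbf Q$, and $a_i=b_i=i$. By cases 1 and 2 once more, the $i$-th change of phase takes place inside $u_i$.

*The value.* On this itinerary, each wire of a network that passes $u_i$ acts on $\mathfrak M_i$ by multiplication with a coordinate of the token map. Summed over the choices of networks, the pumps contribute the factor $\theta(\mathbf Q,\cdot)^m\in\mathbb K[Y]$. So $P'$, viewed as a tame functional, contributes
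$$P'\big(\theta(\mathbf Q,\cdot)^m\,\tau s(\mathbf Q)\big).$$
For large $m$ this is zero unless $P'$ has the point $x$. Hence $\Lambda(\theta(\mathbf Q,\cdot)^m\tau s(\mathbf Q))=0$ for all large $m$. In the finite-dimensional ring $\mathbb K[Y]/\mathfrak m_{\mathbf G}^\ell$, the element $\theta(\mathbf Q,\cdot)$ is a unit, so $1$ is a linear combination of its high powers. The lemma follows. ∎

### 5.5 From Tests to Rewriting

Tests only reach invariant elements. We now use (R1) to pass from these to all of $Z$.

**Lemma 11.** There is a tame functional $\Lambda'$ at $x$ that vanishes on $Z$ and agrees with $\Lambda$ on $s(\mathbf Q)$ for every covariant $s\colon\boldsymbol{\mathcal X}\to\mathfrak M$.

*Proof.* Let $\mathfrak Z=\tau(\mathfrak K)\subseteq\mathbb K[\Omega]\otimes\mathfrak M$. It is an $\mathbf H$-stable $\mathbb K[\Omega\times Y]$-submodule, because multiplication by a coordinate of $Y$ lifts to $\mathfrak W$ as the addition of an idle wire. This lift preserves the kernels of all $\beta_i$ and $\gamma_i$.

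The values of $\mathfrak Z$ at $\mathbf Q$ include $Z$. To see this, note that by Lemma 9(a) an element of $Z$ is the image of a vector in the joint kernel of the $\beta_i,\gamma_i$ at $\mathbf Q$. This vector lies in a finite-dimensional stable subspace of $\mathfrak W$. On that subspace the joint map has constant rank along the open orbit of $\mathbf Q$. So the vector extends to a section of the kernel near $\mathbf Q$. Clearing denominators and multiplying by a suitable element of $\mathfrak c_1\cdots\mathfrak c_k$ gives an element of $\mathfrak K$ with the same value at $\mathbf Q$.

Let $I\subseteq\mathbb K[\Omega\times Y]$ be the ideal of the closed orbit of $x$. Choose $\ell$ such that $\Lambda$ vanishes on $\mathfrak m_{\mathbf G}^\ell\mathfrak M$, and put
$$\mathfrak N=(\mathbb K[\Omega]\otimes\mathfrak M)\big/\big(\mathfrak Z+I^\ell(\mathbb K[\Omega]\otimes\mathfrak M)\big).$$
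By (I1), $\mathfrak N^{\mathbf H}$ is finite-dimensional, and every invariant of $\mathfrak Z$ is the image of a test. By Lemma 10, evaluation at $\mathbf Q$ followed by $\Lambda$ induces a functional on $\mathfrak N^{\mathbf H}$.

Let $\mathfrak N_Y$ be the restriction of $\mathfrak N$ to $\{\mathbf Q\}\times Y$. It is a quotient of $\mathfrak M/Z$. We claim that
$$\mathfrak N^{\mathbf H}\longrightarrow\mathfrak N_Y/\mathfrak m_{\mathbf G}^{\ell'}\mathfrak N_Y$$
is injective for large $\ell'$. By finite dimension and Krull's theorem, it suffices to show that an invariant $s$ is zero if its restriction vanishes in the localization at $\mathbf G$.

The map $\mathbf H\times Y\to\Omega\times Y$, $(g,y)\mapsto g(\mathbf Q,y)$, is smooth and hence flat. By equivariance, it pulls $\mathfrak N$ back to $\mathbb K[\mathbf H]\otimes\mathfrak N_Y$ and $s$ to $1\otimes s|_Y$. Flat local homomorphisms are faithfully flat, so $s$ vanishes in the localization at $x$. By invariance it does so at every point of the orbit. This orbit contains the support of $\mathfrak N$, so $s=0$.

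Now extend the functional along this injection to obtain $\Lambda'$. ∎

*Proof of Lemma 5.* Replace $\Lambda$ by $\Lambda'$ using (R1). The functional $\Lambda'$ factors through a tensor product of finite-dimensional quotients of the $\mathfrak M_i$, and it vanishes on $\bigotimes_iZ_i$. It is therefore a sum of paths with point $x$, in each of which some $d_i$ vanishes on $Z_i$.

By Lemma 9(b) and linearity, we may assume that this $d_i$ is negligible or is exact with tame $\sigma$. If it is negligible, condition 3 of perfectness fails and Lemma 4 lowers the profile. If it is exact, (R3) lowers the profile. ∎

## 6 Deciding Equivalence of Weighted Data Automata

We finally translate automata into presentations. Take the letters $(a,p,q)$ with $a\in\Sigma$ and $p,q\in\{0,1\}$. In a data word, join each position to the next position of its class. The numbers $p$ and $q$ say whether a position has an incoming and an outgoing wire. This identifies data words, up to renaming of values, with closed circuits.

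Let $\mathcal D=(\mathcal A,\mathcal B)$. Let $V[\emptyset]$ and $W$ have the states of $\mathcal A$ and of $\mathcal B$ as bases. The letter $(a,p,q)$ acts as $\sum_gA_{a,g}\otimes B_g$, where $g$ ranges over the outputs and $A_{a,g},B_g$ are the transition matrices. If $p=0$ we insert the initial vector of $\mathcal B$, and if $q=0$ we apply its final functional. Together with the initial and final weights of $\mathcal A$, this is a path with one plain phase whose value is $\mathcal D(w)$.

**Theorem 2 (Equivalence).** Given weighted data automata $\mathcal D_1,\dots,\mathcal D_m$ and a rational polynomial $f$, it is decidable whether $f(\mathcal D_1(w),\dots,\mathcal D_m(w))=0$ for all finite data words $w$. In particular, equivalence of weighted data automata is decidable.

*Proof.* The tensor product of paths with one plain phase multiplies their values. So the expression is the value of a presentation, and Theorem 1 applies. ∎

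The same proof covers two further models.

*Multi-attributed words.* Consider automata that keep one finite state per data value and jointly update the states of all values at the current position. A letter now records the label, the equalities between the attributes, and which current values have an earlier or a later occurrence. It has one input or output port for each such value.

*Weighted register automata without guessing.* We may assume that the registers hold distinct values. Replace stored values that never occur again by a symbol $\star$. Change basis by replacing each other stored value $d$ with the formal difference $d-\star$. A transition that reads a different value treats $d$ and $\star$ alike. It either keeps this difference or, by erasing it, yields zero. We obtain a phase with $W=\mathbb K$, which can be made plain by the first step of Appendix A.

**Corollary 1 (Inclusion).** Over finite data words, it is decidable whether a DA is $k$-ambiguous for a given $k$. For an arbitrary DA $\mathcal D$ and a finitely ambiguous DA $\mathcal D'$, it is decidable whether $\mathcal L(\mathcal D)\subseteq\mathcal L(\mathcal D')$. Hence universality and equivalence of finitely ambiguous DA are decidable.

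*Proof.* The automaton $\mathcal D'$ is $k$-ambiguous iff $\prod_{j=0}^k(\mathcal D'(w)-j)$ is identically zero. If it is finitely ambiguous, we find such a $k$ by search. Inclusion then holds iff $\mathcal D(w)\prod_{j=1}^k(\mathcal D'(w)-j)$ is identically zero. ∎

Both problems contain emptiness, by comparison with the automaton that has no run. Emptiness is Ackermann-hard for DA [3,9,18] and undecidable for nested data automata [10]. This gives the limits of the result.

**Corollary 2.** Equivalence of weighted DA and inclusion in unambiguous DA are Ackermann-hard. For nested data automata, both problems are undecidable.

## References

1. R. Ait El Manssour, M. Naraghi, M. Shirmohammadi, J. Worrell. Algebraic closure of matrix sets recognized by 1-VASS. arXiv:2507.09373.
2. H. Björklund, T. Schwentick. On notions of regularity for data languages. Theor. Comput. Sci. 411, 2010.
3. M. Bojańczyk, C. David, A. Muscholl, T. Schwentick, L. Segoufin. Two-variable logic on data words. ACM Trans. Comput. Log. 12, 2011.
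4. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. arXiv:2104.02438.
5. L. Clemente. Weighted basic parallel processes and combinatorial enumeration. CONCUR 2024.
6. T. Colcombet, A. Manuel. μ-calculus on data words. arXiv:1404.4827.
7. C. Cotton-Barratt, A. Murawski, L. Ong. Weak and nested class memory automata. LATA 2015.
8. W. Czerwiński, P. Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. CONCUR 2022.
9. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
10. N. Decker, P. Habermehl, M. Leucker, D. Thoma. Ordered navigation on multi-attributed data words. CONCUR 2014. arXiv:1404.6064.
11. H. Derksen, G. Kemper. Computational Invariant Theory. Springer, 2nd edition, 2015.
12. A. Kara, T. Schwentick, T. Zeume. Temporal logics on words with multiple data values. FSTTCS 2010.
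13. G. Kempf. Instability in invariant theory. Ann. of Math. 108, 1978.
14. S. R. Kosaraju. Decidability of reachability in vector addition systems. STOC 1982.
15. J.-L. Lambert. A structure to decide reachability in Petri nets. Theor. Comput. Sci. 99, 1992.
16. L. Le Bruyn, C. Procesi. Semisimple representations of quivers. Trans. Amer. Math. Soc. 317, 1990.
17. J. Leroux. Vector addition system reachability problem: a short self-contained proof. POPL 2011.
18. J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
19. A. Manuel, A. Muscholl, G. Puppis. Walking on data words. CSR 2013.
20. E. Mayr. An algorithm for the general Petri net reachability problem. STOC 1981.
21. A. Mottet, K. Quaas. The containment problem for unambiguous register automata. STACS 2019.
22. F. Neven, T. Schwentick, V. Vianu. Finite state machines for strings over infinite alphabets. ACM Trans. Comput. Log. 5, 2004.
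23. C. Procesi. The invariant theory of n×n matrices. Adv. Math. 19, 1976.
24. L. H. Rowen. Polynomial Identities in Ring Theory. Academic Press, 1980.
25. M.-P. Schützenberger. On the definition of a family of automata. Inf. Control 4, 1961.
26. A. Snowden. Syzygies of Segre embeddings and Δ-modules. Duke Math. J. 162, 2013.
27. R. Stearns, H. Hunt. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. SIAM J. Comput. 14, 1985.

## A Rewriting Presentations

*Proof of Lemma 3.* By Frobenius reciprocity, an operator $F\to B^{(q)}$ is the same as an operator $\mathbb K[S_q]\cdot F\to B$, where $\mathbb K[S_q]$ is the regular representation in degree $q$. The two $\mathcal O$-modules $\mathfrak M$ agree, so tameness is preserved. Taking the direct sum over the letters, we may treat $d$ as one tame operator $F\to B$ from a free species. We call the required factorization a *cover* of $d$.

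**Reduction to plain phases.** Let $B=V\cdot\mathsf T(W)$ have type $(r,K)$. Define a plain phase $B^\flat$ with base space $\bigoplus_{J\subseteq[K]}V[J]$ and token space $W\oplus\mathbb K^K$. The new basis tokens are names for special wires, and $J$ is the set of names in use.

A letter acts as zero unless its named inputs carry distinct names from $J$. Otherwise it frees these names, acts as in $B$, and averages over all ways of giving distinct unused names to its special outputs.

Let $\iota\colon B\to B^\flat$ average over all injective namings of the special wires. Let $\pi\colon B^\flat\to B$ forget the names if the wires carry exactly the names in $J$, each once, and let it be zero otherwise.

Both maps are tame, and $\pi\iota=\mathrm{id}$. The map $\iota$ is a module map because restricting and then uniformly extending a uniform naming gives a uniform naming. The map $\pi$ is a module map because letters preserve the difference between $J$ and the multiset of names on the wires. A cover of $\iota d$ thus gives a cover of $d$.

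So let $B$ be plain. We use induction on $\dim W$, for all signatures at once. Add letters that contract a wire with the elements of a basis of $W^*$. The enlarged $R$ is spanned by contractions of old elements, so it attains the same types. A cover for the larger signature restricts to one for the smaller. We may therefore assume that $R$ is closed under contraction. Let $G$ be the token map of $d$.

**Case $G\ne0$.** Split $\ker G$ off the token space of $F$. The operator $d$ kills all states with many tokens in $\ker G$. Moving the boundedly many remaining ones into the finite part of $F$ gives a tame projection, with a tame section, through which $d$ factors. So we may assume that $G$ is injective.

We next arrange that
$$d(y\otimes w)=d(y)\otimes Gw.\tag{1}$$
Let $A=\mathcal O/\mathfrak m_G^\ell$, where $\mathfrak m_G^\ell$ kills $d$. Define $\tilde d\colon F\to B\otimes A^*$ by $\langle\tilde d(y),f\rangle=(fd)(y)$. Its image lies in $R\otimes A^*$, since $R$ is closed under contraction. Let $G_A$ be the generic token map with coefficients in $A$, and let $A$ act on $A^*$. Then $\tilde d(y\otimes w)=\tilde d(y)\otimes G_Aw$.

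Since $G$ is injective, $G_A=gG$ for some $g\in\mathrm{End}(W)\otimes A$ with $g\equiv1\pmod{\mathfrak m_G}$. Applying $g$ to all wires gives an automorphism $\mathsf T(g)$ of the species $B\otimes A^*$. It and its inverse are tame, because $\mathfrak m_G$ is nilpotent in $A$. Transporting the letters along $\mathsf T(g)$ gives a plain phase $B'$ with token space $W$, as $g$ cancels on idle wires.

The operator $\mathsf T(g)^{-1}\tilde d\colon F\to B'$ satisfies (1), and the submodule it generates embeds into $R\otimes A^*$. Moreover, $\mathsf T(g)$ followed by evaluation at $1\in A$ is a tame module map $B'\to B$ that carries this operator to $d$. So we may assume (1), and again that $R$ is closed under contraction.

Write $W=W_0\oplus W'$ with $W_0=\mathrm{im}\,G\neq0$. Then $B=\bar B\cdot\mathsf T(W_0)$, where $\bar B$ has token space $W'$. Make $\bar B$ a plain phase whose letters are the components of the old letters, obtained by fixing basis vectors of $W_0$ at some of the ports.

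By (1), $R$ is closed under adding tokens from $W_0$. Together with contraction, this makes it closed under the projections of any wire onto $W_0$ and onto $W'$. Hence $R=\bar R\cdot\mathsf T(W_0)$ for a submodule $\bar R\subseteq\bar B$. Also by (1), $d$ factors tamely through $\bar F\cdot\mathsf T(W_0)$ for a finite subspecies $\bar F\subseteq\bar R$.

By induction, the inclusion $\bar F\to\bar B$ has a cover. Multiply it by $\mathsf T(W_0)$ and reassemble the letters from their components. This gives a factorization of $d$ whose phases have types $(r'+\dim W_0,K')$, where $\bar R$ attains $(r',K')$. Adding a state $\det W_0$ to every block of a checkpoint shows that $R$ attains these types.

**Case $G=0$.** The image of $d$ is finite, so we may assume that $F$ is finite. Let $R_1$ be the submodule generated by the images of all tame operators that have a nonzero token map and map into $R$. We claim that $R/R_1$ is finite.

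The dual $R^*$ is a finitely generated $\mathsf T(W^*)$-module, and $R_1^\perp$ is a submodule. Let $\eta\in R_1^\perp[S]$. Consider $\eta$ as an element of the finitely generated $\mathrm{Sym}(W^*)$-module
$$\mathfrak S=\bigoplus_N\big(R[S\sqcup[N]]^*\big)_{S_N}.$$
A functional on $\mathfrak S$ is an operator into $R$ from a free species with token space $\mathbb K$. If the functional is killed by a power of the ideal of a point $w\ne0$, the operator is tame with a nonzero token map, so the functional vanishes on $\eta$.

By Krull's theorem, $\eta$ is zero in the localization at every $w\ne0$. So for some $N$ we have $\eta\otimes\xi^{\otimes N}=0$ in $R^*$ for all $\xi\in W^*$. By the pigeonhole principle, every product of more than $N\dim W$ basis functionals kills $\eta$. By (I5), $R_1^\perp$ is finitely generated, and therefore finite. This proves the claim.

Choose a finite subspecies $F_0\subseteq R$ that contains the image of $d$ and satisfies $R=F_0+R_1$. The letters map $F_0$ into a finite subspecies of $R$. This subspecies lies in $F_0+h(M)$, where $h\colon M\to B$ is the sum of the covers of finitely many of the operators defining $R_1$. These covers exist by the first case.

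Write each letter on $F_0$ as $a_0+h\,d_0(a)$, with $a_0$ mapping into $F_0$ and $d_0(a)$ into $M$. Then $F_0\oplus M$ is a triangular module that maps to $B$, and $d$ factors through it. If $F_0\ne0$, the new phase $F_0$ has token space $0$ and a type $(0,K')$ with $R[K']\ne0$. So $R$ attains its type. ∎

## B Zeroness of Presentations is Decidable

*Proof of Lemma 7.* Identify all token spaces with $W$ and fix a basis. Let $\mathcal F$ be the free associative algebra on the coordinates of the moves with respect to their legs. The group $\mathrm{GL}(W)$ acts on it. Each phase of the given type yields a representation of $\mathcal F$, and the one for $Q$ is irreducible of dimension $v=\dim\bar V$.

Let $\mathrm{Cov}$ be the algebra of $\mathrm{Aut}(V)$-covariants $\mathcal X\to\mathrm{End}(\bar V)$, and let $\mathrm{ev}\colon\mathcal F\to\mathrm{Cov}$ be evaluation. Decomposing the $V[j]$ into isotypic components identifies $\mathcal X$ with the representation space of a quiver, with base change group $\mathrm{Aut}(V)$. Its arrows are cut out of the moves by elements of the group algebras $\mathbb K[S_j]$, which are themselves combinations of moves. By (I3), $\mathrm{Cov}$ is spanned by the elements $t'\,\mathrm{ev}(f)$, where $f\in\mathcal F$ and $t'$ is a polynomial in traces of elements of $\mathcal F$.

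Let $\mathcal J\subseteq\mathcal F$ be the ideal of elements that vanish on all $\mathrm{GL}(W)$-translates of the members of $\mathcal L$. Let $\mathfrak c$ be generated by the $\mathrm{Aut}(V)$-invariants $c$ with $c\cdot\mathrm{Cov}\subseteq\mathrm{ev}(\mathcal J)$. This ideal is $H$-stable.

By (I1), a covariant as in the lemma is the image of a $\mathrm{GL}(W)$-invariant of $\mathcal J\otimes\mathrm{Hom}(W^{\otimes X},W^{\otimes X'})$. By (I3), after composing on both sides with the identity of $[K]$, such an invariant is a linear combination of diagrams. It vanishes on $\mathcal L$. It remains to show that $\mathfrak c$ does not vanish at $Q$.

Let $Q'\in\mathcal L$ also give a representation of dimension $v$. The last components of the ranks are the dimensions of the $\mathrm{GL}_v\times\mathrm{GL}(W)$-orbits in the space of $v$-dimensional representations. The orbits of $Q$ and $Q'$ are distinct, and that of $Q'$ is not of larger dimension. So $Q$ is outside the orbit closure of $Q'$. The $\mathrm{GL}_v$-orbit of $Q$ is closed, so by (I1) and (I3) some trace polynomial vanishes on that closure but not at $Q$. Let $t$ be the product of these polynomials over all such $Q'$.

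Let $\chi$ be the polynomial from (I4), and let $\mathcal C\subseteq\mathcal F$ be the span of its values on $\mathcal F$. By alternation, $\mathcal C$ vanishes in all representations of dimension less than $v$. In dimension $v$, alternation gives
$$\sum_{j=1}^{v^2}\chi(f_1,\dots,ff_j,\dots,f_{v^2},\dots)=v\,\mathrm{tr}(f)\,\chi(f_1,\dots,f_{v^2},\dots).$$
By Burnside's theorem, some $c_0\in\mathcal C$ is a nonzero scalar at $Q$.

For any trace polynomial $t'$, the identity yields an element $c'\in\mathcal C$ that equals $c_0tt'$ in all $v$-dimensional representations. Then $c'f\in\mathcal J$ for every $f\in\mathcal F$, and $\mathrm{ev}(c'f)=c_0t\cdot t'\,\mathrm{ev}(f)$. Hence the function $c_0t$ lies in $\mathfrak c$, and it is nonzero at $Q$. ∎
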